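\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\dg}{^{\circ}}
\newcommand{\T}{\mathcal{T}}

\title{Upward-Planar L-Drawings via Six Ports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{upward-planar L-drawing} of a directed acyclic graph (DAG) routes every
edge first upward and then sideways, with overlaps but without crossings.
Angelini, Chaplick, Cornelsen, and Da Lozzo proved that the existence of such a
drawing, over all embeddings, can be decided in linear time for biconnected
series-parallel DAGs with a single source or a single sink.

We give a simpler proof of this theorem. We describe the drawings by six ports
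per vertex, three of which may be shared. Once the ports are lifted from
$\mathbb Z_6$ to $\mathbb Z$, series and parallel compositions are each governed
by one comparison rule. A single algorithm then handles $n$-vertex inputs with at
most $\sigma$ sources or at most $\sigma$ sinks, in $O(\sigma^2n)$ time. The
ports also give short proofs of the same authors' characterization by bitonic
$st$-orderings and of their linear-time test for a fixed upward-planar embedding,
which we extend to any number of sources and sinks.
\end{abstract}

\section{Introduction}

A drawing of a directed acyclic graph (DAG) is \emph{upward-planar} if its edges
rise from tail to head and do not cross. The DAGs with such a drawing are the
subgraphs of planar $st$-graphs~\cite{DT}. Recognizing them is
NP-complete~\cite{GT}, but takes polynomial time if the embedding is
fixed~\cite{BDLM}, if there is only one source~\cite{BDMT}, or if the graph is
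series-parallel~\cite{DGL}.

\emph{L-drawings}~\cite{Ldraw} restrict each edge to one vertical segment
followed by one horizontal segment. Chaplick et al.~\cite{planarL} showed that a
plane $st$-graph has an upward-planar L-drawing exactly if it has a bitonic
$st$-ordering, a notion due to Gronemann~\cite{Gro}. Angelini, Chaplick,
Cornelsen, and Da Lozzo~\cite{ACCD} went beyond $st$-graphs. Besides results on
trees and cacti, they proved the following, which we state as in the arXiv
version of their paper.
\begin{itemize}
\item[(A)] The plane DAGs with an upward-planar L-drawing are the subgraphs of
  the plane $st$-graphs with a bitonic $st$-ordering.
\item[(B)] For upward-plane DAGs with one source or one sink, the existence of an
  upward-planar L-drawing is decidable in linear time.
\item[(C)] The same holds, with no embedding prescribed, for biconnected
  series-parallel DAGs with one source or one sink.
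\end{itemize}
Most of their technical work goes into (C). Their dynamic program records twelve
possible shapes for each of two boundary paths, together with four flags for
bends that are covered by other edges. It needs a lemma on the rotation of these
paths, case analyses for both compositions, and a matching algorithm for regular
expressions. The single-sink case uses a second set of shapes.

\head{Our Contribution.}
Our main aim is a simpler proof of (C). We thicken each vertex into a
$\bot$-shape and distinguish its three tips from its three sides. This gives six
\emph{ports}, and the only restriction caused by overlapping edges is that a tip
takes at most one edge (Theorem~\ref{thm:ports}). Hence no flags are needed. For
series-parallel DAGs, the choice of ports amounts to one integer per edge.
Parallel components fit together exactly if they are \emph{pairwise} comparable
in a transitive relation, so no matching problem arises. Sources and sinks enter
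only in bounding the size of the tables. The resulting
Theorem~\ref{thm:variable} contains (C), and it gives a polynomial algorithm for
all biconnected series-parallel DAGs. Its proof occupies
Sections~\ref{sec:ports} and~\ref{sec:variable}. Apart from standard facts on
plane and series-parallel graphs, it relies only on Tamassia's theorem on
orthogonal representations.

Section~\ref{sec:fixed}, which is not needed for (C), treats fixed embeddings.
One local configuration turns out to be the only obstruction
(Theorem~\ref{thm:pinch}). This proves (B) for any number of sources and sinks,
and it leads to (A) without using the theorem of~\cite{planarL}
(Corollary~\ref{cor:bitonic}).

Several ingredients come from earlier work. Contacts of $\bot$-shapes go back to
de Fraysseix, Ossona de Mendez, and Rosenstiehl~\cite{FOR}, and
Gronemann~\cite{GroThesis} derived them from bitonic orderings. Our cyclic
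pattern of ports is that of a Schnyder wood~\cite{Sch} with two colors reversed.
L-drawings were described by four ports and angle sums in~\cite{planarL}, with an
additional condition on bends. Our integers are a form of
\emph{spirality}~\cite{DLV,DGL}, and bounding spirality by the number of sources
is an idea of~\cite{param}. Repeated shapes in a parallel composition are also
merged in~\cite{ACCD,twotrees}, and tables are reused for different outer faces
in~\cite{twotrees,DKLO}. The ``only if'' part of (A) is proved by the ray
shooting of~\cite{ACCD}.

\section{Preliminaries}

\head{Digraphs and embeddings.}
Graphs are simple, connected, and have at least one edge. A \emph{plane} graph
comes with an outer face and with the clockwise order of the edges around each
vertex. An \emph{angle} at a vertex is a pair $(e,e')$ of edges such that $e'$
follows $e$ in this order; $e=e'$ if the vertex has degree one. Each angle lies
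in one face, and $\deg f$ is the number of angles in the face $f$. In an
\emph{upward-plane} DAG, the outgoing edges and the incoming edges of each vertex
are moreover ordered from left to right, as in some straight-line upward-planar
drawing. Drawings of plane and upward-plane DAGs have to respect these data.

\head{L-drawings.}
As in~\cite{Ldraw,planarL}, no two vertices share an $x$- or a $y$-coordinate. An
edge $(v,w)$ runs vertically from $v$ to its \emph{bend} and then horizontally to
$w$. The drawing is \emph{upward} if all tails are below their heads, and
\emph{planar} if no point is interior to both a vertical and a horizontal
segment. Pulling overlapping edges apart gives the embedding. Thus, from left to
right, the outgoing edges of a vertex are those bending left, by increasing
height, followed by those bending right, by decreasing height. The incoming edges
are ordered by the $x$-coordinates of their tails.

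\head{Angle sums.}
A real function on the angles of a plane graph is \emph{balanced} if it sums to
$360\dg$ around each vertex, to $(\deg f-2)\,180\dg$ in each inner face $f$, and
to $(\deg f+2)\,180\dg$ in the outer face $f$. The angles of a planar
straight-line drawing are balanced. We use the following converse.

\begin{theorem}[Tamassia~\cite{Tam}]\label{thm:tamassia}
Every balanced function with values in $\{90\dg,180\dg,270\dg,360\dg\}$ gives the
angles of a planar straight-line drawing of the plane graph.
\end{theorem}

For a real function $\delta$ on the edges, let
$\partial\delta(e,e')=\delta(e')-\delta(e)$. This is how the angles change if each
edge $e$ is turned clockwise by $\delta(e)$ at both of its ends.

\begin{lemma}\label{lem:turn}
Let $\alpha$ be balanced. Then $\beta$ is balanced if and only if
$\beta=\alpha+\partial\delta$ for some $\delta$.
\end{lemma}
\begin{proof}
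The angles $(e,e')$ are the arcs of the medial graph, a connected plane digraph
whose nodes are the edges. Its faces are bounded by directed closed walks, one
for each vertex and each face of the given graph. So $\beta$ is balanced if and
only if $\beta-\alpha$ sums to zero along all these walks. Face boundaries
generate the cycle space, so this holds if and only if $\beta-\alpha$ is a
difference of node potentials.
\end{proof}

\head{Series-parallel graphs.}
A \emph{series-parallel} graph $(H,u,v)$ with \emph{poles} $u$ and $v$ is an edge
between $u$ and $v$, a \emph{series composition} of $(H_1,u,w)$ and $(H_2,w,v)$,
or a \emph{parallel composition} of $(H_1,u,v)$ and $(H_2,u,v)$. Here $H_1$ and
$H_2$ share only their common poles, and edge directions are ignored. Undoing
parallel compositions splits $H$ into its \emph{branches}, each of which is an
edge or a series composition. In the recursion, every edge appears with its ends
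as first and second pole. We say that it \emph{starts} at the first and
\emph{finishes} at the second, regardless of its direction in the DAG.

A \emph{$uv$-embedding} of $H$ has both poles on the outer face. We picture it
with $u$ at the bottom, $v$ at the top, and each edge starting below the vertex
where it finishes. The following facts are standard. The $uv$-embeddings arise
recursively, by stacking the two parts of a series composition and by placing the
branches of a parallel composition side by side in any order. Each inner face is
bounded by two rising paths, and the outer face by the leftmost and the rightmost
rising $u$-$v$-path. The clockwise order around a vertex is given by its
\emph{list}: the edges starting there from left to right, followed by the edges
finishing there from right to left.

\head{Bitonic $st$-orderings.}
A \emph{plane $st$-graph} is a plane DAG whose only source $s$ and only sink $t$
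are joined by an edge of the outer face. It is upward-plane, and each face is
bounded by two directed paths~\cite{DT}. A \emph{bitonic $st$-ordering} is a
topological ordering $\pi$ that first increases and then decreases along the
successors of each vertex, read from left to right. Either part may be empty.

\section{A Characterization by Ports}\label{sec:ports}

A \emph{port} is an integer modulo $6$. We think of port $p$ as pointing in the
direction $60\dg p$, measured clockwise from north; see Fig.~\ref{fig}(a). A
\emph{port labeling} of a plane DAG assigns a \emph{slope} $\tau(e)\in\{-1,0,1\}$
to each edge $e$ and a value $\alpha\ge0$ to each angle. The edge $e$ \emph{uses}
port $\tau(e)$ at its tail and port $\tau(e)+3$ at its head. We require:
\begin{itemize}
\item[(L1)] If $e$ and $e'$ use the ports $p$ and $p'$ at the vertex of the angle
  $(e,e')$, then $\alpha(e,e')\equiv60\dg(p'-p) \pmod{360\dg}$. Moreover,
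  $\alpha(e,e')=0$ only if $p$ is odd.
\item[(L2)] $\alpha$ is balanced.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth]
\begin{scope}
  \node[circle,fill,inner sep=1.5pt] (z) at (0,0) {};
  \draw[->] (z) -- (90:1);
  \foreach \a in {22,38,142,158} \draw[->] (z) -- (\a:1);
  \foreach \a in {-30,-82,-98,210} \draw[<-] (z) -- (\a:1);
  \node at (90:1.3) {$0$};   \node at (30:1.3) {$1$};
  \node at (-30:1.3) {$2$};  \node at (-90:1.3) {$3$};
  \node at (210:1.3) {$4$};  \node at (150:1.4) {$-1$};
  \node at (0,-1.9) {(a)};
\end{scope}
\begin{scope}[shift={(4.6,-0.6)}]
  \draw[line width=2pt] (-1,0) -- (1,0) (0,0) -- (0,1.3);
  \draw[->] (0,1.3) -- (0,1.75) node[above] {$0$};
  \foreach \y in {0.55,1.0} \draw[->] (0,\y) -- (0.7,\y);
  \foreach \y in {0.7,1.15} \draw[->] (0,\y) -- (-0.7,\y);
  \draw[<-] (1,0) -- (1.6,0) node[right] {$2$};
  \draw[<-] (-1,0) -- (-1.6,0) node[left] {$4$};
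  \foreach \x in {-0.45,0.45} \draw[<-] (\x,-0.03) -- (\x,-0.65);
  \node at (0.95,0.78) {$1$}; \node at (-1.05,0.92) {$-1$};
  \node at (0,-0.55) {$3$};
  \node at (0,-1.3) {(b)};
\end{scope}
\begin{scope}[shift={(9.2,-1)},dot/.style={circle,fill,inner sep=1.3pt}]
  \node[dot] (v) at (0,0) {};
  \node[dot] (a) at (-1.4,2.1) {}; \node[dot] (b) at (1.4,2.1) {};
  \node[dot] (c) at (-0.25,1.35) {}; \node[dot] (d) at (0.25,1.35) {};
  \draw[->] (v) -- node[left] {$e$} (a);
  \draw[->] (v) -- node[right] {$e'$} (b);
  \draw[->] (c) -- (a); \draw[->] (d) -- (b);
  \node at (0,-0.9) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) The six ports; only odd ports can be shared. (b) The same ports on a
$\bot$-shape. (c) A pinch.}
\label{fig}
\end{figure}

\begin{theorem}\label{thm:ports}
A plane DAG $G$ has an upward-planar L-drawing if and only if it has a port
labeling.
\end{theorem}
\begin{proof}
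A $\bot$ consists of a horizontal \emph{bar} and a vertical \emph{mast} that
stands on an interior point of the bar, the \emph{foot}. We place the ports
clockwise around it as in Fig.~\ref{fig}(b). The ports $-1,0,1$ are the left
side, the tip, and the right side of the mast. The ports $2,3,4$ are the right
tip, the underside, and the left tip of the bar.

Suppose that $\tau$ and $\alpha\ge0$ satisfy (L1) and that $\alpha$ sums to
$360\dg$ around each vertex. Then the edges around a vertex run once through the
ports in clockwise order, and no even port is used twice. So we can replace each
vertex by a $\bot$-shaped tree and attach its edges, in order, at their ports. An
edge at a tip prolongs it. Edges at a side are perpendicular to it. All points of
attachment are distinct from each other and from the foot. We call any resulting
plane graph $G^\bot$ an \emph{expansion}. Edges of slope $-1$, $0$, and $1$ point
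left, up, and right, respectively, at both ends. The shapes prescribe angles
$\alpha^\bot$ for $G^\bot$, which are positive multiples of $90\dg$ and sum to
$360\dg$ around each vertex. We claim that
\begin{equation}\label{eq:claim}
\alpha^\bot \text{ is balanced}\iff\alpha\text{ is balanced}.
\end{equation}
Walk along a face, keeping it on the left. At an angle of value $\gamma$ the walk
turns clockwise by $\gamma-180\dg$. So the condition on the face says that the
total turn is $-360\dg$, or $+360\dg$ for the outer face. Where the walk in $G$
passes an angle $(e,e')$, the walk in $G^\bot$ reaches a $\bot$ along $e$,
follows it clockwise, and leaves along $e'$. Think of the $\bot$ as slightly
thickened. The walk turns by $-90\dg$ on arriving, by $-90\dg$ on leaving, and in
between by the rotation $\beta(e,e')$ of the outward normal. Hence $\alpha^\bot$
is balanced if and only if $\beta$ is. At the ports $p=-1,0,\dots,4$ the normal
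has direction $-90\dg,0\dg,90\dg,90\dg,180\dg,270\dg$. In each case this is
$60\dg p+30\dg\tau(e)$ for an edge $e$ that uses $p$. Thus
$\beta=\alpha+\partial(30\dg\tau)$, and~\eqref{eq:claim} follows from
Lemma~\ref{lem:turn}.

\smallskip
Now let a port labeling be given. By~\eqref{eq:claim} and
Theorem~\ref{thm:tamassia}, an expansion has a planar drawing with the angles
$\alpha^\bot$. Rotate it so that one mast, and hence every mast, points up. Put
each vertex of $G$ at its foot. Route each edge $(v,w)$ along the mast of $v$,
the copy of $(v,w)$ in $G^\bot$, and the bar of $w$. This route goes up and then
sideways. No two routes cross, because $G^\bot$ has maximum degree three. Each
maximal horizontal or vertical segment contains exactly one foot, so shifting
these segments slightly makes the coordinates distinct.

\smallskip
Conversely, take an upward-planar L-drawing. Let the mast of a vertex consist of
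the vertex and the vertical segments of its outgoing edges. Define its bar
likewise from the horizontal segments of its incoming edges. If the mast of $v$
meets the bar of $w\ne v$, then by planarity one of the two ends there. As
coordinates are distinct, the common point is the bend of an edge $(v,w)$.
Slightly prolong every end of a bar that is not in the interior of the mast of
another vertex, and give each sink a short mast. Now the vertices are
$\bot$-shapes, and the edges are the contacts between a tip of one shape and a
side of another. Each contact uses ports $p\in\{-1,0,1\}$ at the tail and $p+3$
at the head, and no tip has two contacts. This defines $\tau$. Walking clockwise
around each $\bot$ and counting $60\dg$ per step to the next port defines
$\alpha$, and (L1) holds. If we regard a short piece at each touching tip as the
edge, we have a planar drawing of an expansion. So $\alpha^\bot$ is balanced,
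and~\eqref{eq:claim} gives (L2).
\end{proof}

In both constructions, reading the edges of a vertex clockwise from port $-1$ to
port $4$ gives the outgoing edges of the L-drawing from left to right, followed
by the incoming edges from right to left.

\section{DAGs with Fixed Embedding}\label{sec:fixed}

A \emph{pinch} in an upward-plane DAG is a pair of edges $e,e'$ with the same
tail, $e$ to the left of $e'$, such that $e$ is not the rightmost incoming edge
of its head and $e'$ is not the leftmost incoming edge of its head; see
Fig.~\ref{fig}(c).

\begin{theorem}\label{thm:pinch}
An upward-plane DAG has an upward-planar L-drawing if and only if it has no
pinch. This can be tested in linear time.
\end{theorem}
\begin{proof}
Consider the port labeling of a drawing, and edges $e,e'$ with the same tail, $e$
to the left of $e'$. Then $\tau(e)\le\tau(e')$, and the slopes are not both $0$.
So $\tau(e)=-1$ or $\tau(e')=1$. In the first case $e$ is alone at port $2$ of
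its head, so it is the rightmost incoming edge. In the second case $e'$ is
likewise the leftmost one. Thus there is no pinch.

Conversely, assume that there is no pinch. At each vertex other than a sink, pick
the leftmost outgoing edge that is not the rightmost incoming edge of its head.
If there is none, pick the rightmost outgoing edge. Give slope $0$ to the picked
edge, slope $-1$ to the outgoing edges on its left, and slope $1$ to those on its
right. Edges of slope $-1$ are rightmost at their heads by this choice. Edges of
slope $1$ are leftmost at their heads because there is no pinch. So at each
vertex, the outgoing edges from left to right and then the incoming edges from
right to left use ports $-1\le p_1\le\dots\le p_k\le4$, and only odd ports
repeat. Let $\alpha$ take the values $60\dg(p_{i+1}-p_i)$ and $60\dg(p_1+6-p_k)$
on the angles between these edges. Then (L1) holds.

For (L2), take a straight-line upward-planar drawing with the given orders, and
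let $d(e)\in(-90\dg,90\dg)$ be the direction of $e$. The angles of this drawing
are given by the same formulas, with $d(e)$ in place of $60\dg\tau(e)$. So
$\alpha$ differs from them by $\partial(60\dg\tau-d)$ and is balanced by
Lemma~\ref{lem:turn}. Theorem~\ref{thm:ports} now yields an L-drawing with the
given orders.

A pinch is found by scanning the outgoing edges of each vertex once.
\end{proof}

\begin{corollary}[\cite{ACCD}]\label{cor:bitonic}
A plane DAG has an upward-planar L-drawing if and only if it is a subgraph of a
plane $st$-graph with a bitonic $st$-ordering.
\end{corollary}
\begin{proof}
Suppose that a plane $st$-graph has a pinch $(v,v_i),(v,v_j)$ with $i<j$, where
$v_1,\dots,v_k$ are the successors of $v$ from left to right. The face to the
right of $(v,v_i)$ has source $v$ and sink $v_i$, so there is a directed path
from $v_{i+1}$ to $v_i$. Symmetrically, there is one from $v_{j-1}$ to $v_j$.
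Every topological ordering thus has $\pi(v_i)>\pi(v_{i+1})$ and
$\pi(v_{j-1})<\pi(v_j)$, and so is not bitonic. Hence Theorem~\ref{thm:pinch}
applies to plane $st$-graphs with a bitonic $st$-ordering, and their subgraphs
inherit the drawing.

For the converse we shoot rays as in~\cite{ACCD}. Enclose a given drawing in the
rectangle formed by L-shaped edges $(s,r)$, $(r,t)$, $(s,t)$ on three new
vertices. For each sink $v\ne t$ in turn, go up from $v$ to the first horizontal
segment. It leads to a vertex $w$; add $(v,w)$. For each source $w\ne s$ in turn,
go right from $w$ to the first vertical segment. It comes from a vertex $v$; add
$(v,w)$. The result is an upward-planar L-drawing of a plane $st$-graph. Its
$y$-coordinates form a bitonic $st$-ordering, by the left-to-right order of
outgoing edges in an L-drawing.
\end{proof}

\section{Series-Parallel DAGs with Variable Embedding}\label{sec:variable}

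We now prove our main result. Statement (C) is the case $\sigma=1$.

\begin{theorem}\label{thm:variable}
Let $G$ be a biconnected series-parallel DAG with $n$ vertices that has at most
$\sigma$ sources or at most $\sigma$ sinks. Whether $G$ has an upward-planar
L-drawing can be decided in $O(\sigma^2n)$ time.
\end{theorem}

\head{Lifting the ports.}
For integers $p$ and $q$, write
\[
p\prec q\quad\text{if}\quad p<q,\ \text{ or }\ p=q\text{ and $p$ is odd}.
\]
For nonempty sets of integers, write $A\prec B$ if $a\prec b$ for all $a\in A$
and $b\in B$. Both relations are transitive. A set $A$ is \emph{narrow} if
$A\prec A+6$.

Consider a series-parallel DAG $(H,u,v)$ with a $uv$-embedding, and a function
$\theta$ on its edges. The \emph{number} of an edge $e$ is $\theta(e)$ at the
vertex where it starts, and $\theta(e)+3$ at the vertex where it finishes. We
call an integer-valued $\theta$ a \emph{numbering} if the following hold.
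\begin{itemize}
\item[(N1)] The number of each edge at its tail is $-1$, $0$, or $1$ modulo $6$.
\item[(N2)] The numbers $p_1,\dots,p_k$ along the list of each vertex satisfy
  $p_1\prec\dots\prec p_k$ and form a narrow set. Equivalently,
  $p_1\prec\dots\prec p_k\prec p_1+6$.
\end{itemize}
Intuitively, $60\dg\theta(e)$ is the direction in which $e$ is traversed on the
way from $u$ to $v$, with full turns counted. Note that there is no condition on
faces.

\begin{lemma}\label{lem:lift}
A $uv$-embedding of $H$ has a port labeling if and only if it has a numbering.
\end{lemma}
\begin{proof}
Let $\lambda$ be $360\dg$ on the outer angles at the two poles, $180\dg$ on the
angles between a starting and a finishing edge, and $0\dg$ on all other angles.
Since each face is bounded by two rising paths, $\lambda$ is balanced. For any
real function $\theta$, the values of
\begin{equation}\label{eq:lift}
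\alpha=\lambda+\partial(60\dg\theta)
\end{equation}
at a vertex with numbers $p_1,\dots,p_k$ are $60\dg(p_{i+1}-p_i)$ for $i<k$, and
$60\dg(p_1+6-p_k)$.

If $\theta$ is a numbering, take the numbers modulo $6$ as ports, which (N1)
permits, and define $\alpha$ by~\eqref{eq:lift}. Then (N2) gives $\alpha\ge0$ and
(L1), and Lemma~\ref{lem:turn} gives (L2).

Conversely, given a port labeling, Lemma~\ref{lem:turn} provides a real function
$\theta$ with~\eqref{eq:lift}. Add a constant to $\theta$ so that the numbers of
one edge agree with its ports modulo $6$. By (L1), this agreement spreads from
edge to edge around each vertex, and hence to all of $H$. So $\theta$ is
integer-valued and satisfies (N1). Finally, (N2) follows from $\alpha\ge0$ and
the second part of (L1).
\end{proof}

\head{Types.}
Given a numbering, the \emph{box} of a branch of $H$ is the pair $(I,J)$, where
$I$ and $J$ are the sets of numbers of its edges at $u$ and at $v$. Write
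\[
(I,J)\prec(I',J')\quad\text{if}\quad I\prec I'\ \text{ and }\ J'\prec J .
\]
This relation is again transitive. The \emph{type} $X$ of the numbering is the
set of the boxes of all branches. It determines the sets $I(X)$ and $J(X)$ of all
numbers at $u$ and at $v$. The \emph{table} $\T(H)$ is the set of the types of
all numberings of all $uv$-embeddings of $H$.

\begin{lemma}[Composition]\label{lem:rules}
The table of $(H,u,v)$ consists exactly of the following types.
\begin{itemize}
\item[\textup{(Q)}] If $H$ is an edge: all $\{(\{i\},\{i+3\})\}$, where
  $i\equiv-1,0,1\pmod 6$ if $u$ is the tail, and $i\equiv2,3,4\pmod 6$ otherwise.
\item[\textup{(S)}] If $H$ is the series composition of $(H_1,u,w)$ and
  $(H_2,w,v)$: all $\{(I(X_1),J(X_2))\}$ with $X_1\in\T(H_1)$, $X_2\in\T(H_2)$,
  and $I(X_2)\prec J(X_1)\prec I(X_2)+6$.
\item[\textup{(P)}] If $H$ is the parallel composition of $H_1$ and $H_2$: all
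  $X=X_1\cup X_2$ with $X_1\in\T(H_1)$ and $X_2\in\T(H_2)$ such that $I(X)$ and
  $J(X)$ are narrow, and $b_1\prec b_2$ or $b_2\prec b_1$ for all $b_1\in X_1$
  and $b_2\in X_2$.
\end{itemize}
\end{lemma}
\begin{proof}
Rule (Q) restates (N1).

In (S), the graph $H$ is a single branch, and its $uv$-embeddings correspond to
pairs of embeddings of $H_1$ and $H_2$. The list of $w$ is its list in $H_2$
followed by its list in $H_1$. It satisfies (N2) if and only if both parts do and
$I(X_2)\prec J(X_1)\prec I(X_2)+6$. All other conditions concern only one of
$H_1$ and $H_2$.

For (P), embed and number each branch separately, and let $B_1,\dots,B_k$ be a
left-to-right order of the branches. The list of $u$ runs through
$B_1,\dots,B_k$, and the list of $v$ runs through $B_k,\dots,B_1$. So we obtain a
numbering of $H$ if and only if the numbers at each pole form a narrow set and
the boxes satisfy $b_1\prec\dots\prec b_k$. Since $\prec$ is transitive, such an
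order exists if and only if the boxes of any two different branches are
comparable. The same criterion holds for $H_1$ and for $H_2$, and the branches of
$H$ are those of $H_1$ and $H_2$ together. Hence the criterion is met for $H$ if
and only if it is met for both parts and the conditions in (P) hold.
\end{proof}

It remains to bound the size of the tables. This is the only place where sources
and sinks matter.

\begin{lemma}\label{lem:bound}
Suppose that, apart from the poles, $H$ has at most $\sigma$ sources or at most
$\sigma$ sinks. Then $|j-i|<6\sigma+9$ for all $X\in\T(H)$, $i\in I(X)$, and
$j\in J(X)$.
\end{lemma}
\begin{proof}
Take a numbering $\theta$ of type $X$, and let $e_1,\dots,e_m$ be the leftmost
$u$-$v$-path. Then $\theta(e_1)=\min I(X)$ and $\theta(e_m)+3=\max J(X)$. The
list of the vertex $z$ between $e_h$ and $e_{h+1}$ begins with $e_{h+1}$ and ends
with $e_h$. So if $\theta(e_h)<c<\theta(e_{h+1})$, then all numbers at $z$ lie
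strictly between $c$ and $c+3$. By (N1), $z$ is then a source if
$c\equiv-\frac32\pmod 6$, and a sink if $c\equiv\frac32\pmod 6$.

If $\theta(e_m)-\theta(e_1)\ge6(\sigma+1)$, then the path passes $\sigma+1$
values $c$ of each of these two kinds. Different values of the same kind give
disjoint intervals $(c,c+3)$, and hence different vertices $z$. We would get more
than $\sigma$ sources and more than $\sigma$ sinks. Therefore
$\max J(X)-\min I(X)<6\sigma+9$.

Reflecting the embedding and negating $\theta$ gives a numbering with the sets
$-I(X)$ and $6-J(X)$ at the poles. Applying the same bound to it yields
$\max I(X)-\min J(X)<6\sigma+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variable}]
Tables are invariant under adding $6$ to all numbers, so we store only the types
with $0\le\min I(X)\le5$. The sets $I(X)$ and $J(X)$ are narrow, so each lies
among seven consecutive integers. Under the hypothesis of Lemma~\ref{lem:bound}
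there are thus $O(\sigma)$ possible types, each of constant size. In (S) and (P),
two stored types can be combined in only $O(1)$ relative shifts, because the
numbers at a common pole must form a narrow set. So one application of
Lemma~\ref{lem:rules} takes $O(\sigma^2)$ time.

We do not know which edges lie on the outer face, so we try all of them at once.
Assume $n\ge3$, and compute a binary tree of series and parallel compositions for
$G$ in linear time~\cite{GM}. Its root is a parallel composition, since $G$ has
no cut vertex. Suppressing the root gives a tree whose leaves are the edges of
$G$ and whose other nodes have degree three. Each tree edge splits $G$ into two
\emph{parts} that share exactly two vertices, their poles. At an inner node, $G$
splits into three parts that meet only in poles. Either all three have the same
poles, or their poles are the three pairs $uw$, $wv$, $uv$. In both cases the
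union of any two of them is their parallel or series composition. So every part
is an edge or a composition of two smaller parts.

There are $O(n)$ parts. We compute their tables, for both orders of the poles, by
recursion with Lemma~\ref{lem:rules}, storing each table when it is first found.
A vertex of a part other than a pole has all its edges in that part, so
Lemma~\ref{lem:bound} applies. Finally, for each edge $e$ with ends $u$ and $v$,
the graph $(G,u,v)$ is the parallel composition of the parts $e$ and $G-e$, and
one more application of (P) gives its table. The total time is $O(\sigma^2n)$.

Every embedding of $G$ is a $uv$-embedding for the ends $u,v$ of some edge. By
Theorem~\ref{thm:ports} and Lemma~\ref{lem:lift}, $G$ has an upward-planar
L-drawing if and only if one of these final tables is nonempty.
\end{proof}

\section{Conclusion and Future Work}

With six ports per vertex, the overlaps in an upward-planar L-drawing reduce to a
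parity rule. This gave one short argument for single-source and single-sink
series-parallel DAGs. It also settles parts of two questions in~\cite{ACCD}: DAGs
with many sources and sinks can be tested in linear time if an upward-planar
embedding is given, and in cubic time if they are biconnected and
series-parallel. We have not tried to reduce the large constant in the size of
the tables. We leave open the case in which only a planar embedding is
prescribed, and the case of arbitrary single-source or single-sink DAGs with
variable embedding.

\begin{thebibliography}{99}\small

\bibitem{ACCD} P.~Angelini, S.~Chaplick, S.~Cornelsen, and G.~Da~Lozzo.
On upward-planar L-drawings of graphs. arXiv:2205.05627, 2022. Also in
\emph{MFCS 2022} and \emph{J.~Graph Algorithms Appl.}, 28(1):275--299, 2024.

\bibitem{Ldraw} P.~Angelini, G.~Da~Lozzo, M.~Di~Bartolomeo, V.~Di~Donato,
M.~Patrignani, V.~Roselli, and I.~G. Tollis. Algorithms and bounds for L-drawings
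of directed graphs. \emph{Int. J. Found. Comput. Sci.}, 29(4):461--480, 2018.

\bibitem{BDLM} P.~Bertolazzi, G.~Di~Battista, G.~Liotta, and C.~Mannino.
Upward drawings of triconnected digraphs. \emph{Algorithmica}, 12(6):476--497,
1994.

\bibitem{BDMT} P.~Bertolazzi, G.~Di~Battista, C.~Mannino, and R.~Tamassia.
Optimal upward planarity testing of single-source digraphs.
\emph{SIAM J. Comput.}, 27(1):132--169, 1998.

\bibitem{planarL} S.~Chaplick, M.~Chimani, S.~Cornelsen, G.~Da~Lozzo,
M.~N\"ollenburg, M.~Patrignani, I.~G. Tollis, and A.~Wolff. Planar L-drawings of
directed graphs. In \emph{GD 2017}. arXiv:1708.09107.

\bibitem{param} S.~Chaplick, E.~Di~Giacomo, F.~Frati, R.~Ganian,
C.~N. Raftopoulou, and K.~Simonov. Parameterized algorithms for upward planarity.
In \emph{SoCG 2022}. arXiv:2203.05364.

\bibitem{twotrees} S.~Chaplick, E.~Di~Giacomo, F.~Frati, R.~Ganian,
C.~N. Raftopoulou, and K.~Simonov. Testing upward planarity of partial 2-trees.
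In \emph{GD 2022}. arXiv:2208.12548.

\bibitem{FOR} H.~de~Fraysseix, P.~Ossona~de~Mendez, and P.~Rosenstiehl.
On triangle contact graphs. \emph{Combin. Probab. Comput.}, 3:233--246, 1994.

\bibitem{DLV} G.~Di~Battista, G.~Liotta, and F.~Vargiu. Spirality and optimal
orthogonal drawings. \emph{SIAM J. Comput.}, 27(6):1764--1811, 1998.

\bibitem{DT} G.~Di~Battista and R.~Tamassia. Algorithms for plane representations
of acyclic digraphs. \emph{Theoret. Comput. Sci.}, 61:175--198, 1988.

\bibitem{DGL} W.~Didimo, F.~Giordano, and G.~Liotta. Upward spirality and upward
planarity testing. \emph{SIAM J. Discrete Math.}, 23(4):1842--1899, 2009.

\bibitem{DKLO} W.~Didimo, M.~Kaufmann, G.~Liotta, and G.~Ortali. Rectilinear
planarity of partial 2-trees. arXiv:2208.12558, 2022.

\bibitem{GT} A.~Garg and R.~Tamassia. On the computational complexity of upward
and rectilinear planarity testing. \emph{SIAM J. Comput.}, 31(2):601--625, 2001.

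\bibitem{GroThesis} M.~Gronemann. \emph{Algorithms for Incremental Planar Graph
Drawing and Two-page Book Embeddings}. PhD thesis, University of Cologne, 2015.

\bibitem{Gro} M.~Gronemann. Bitonic $st$-orderings for upward planar graphs.
In \emph{GD 2016}. arXiv:1608.08578.

\bibitem{GM} C.~Gutwenger and P.~Mutzel. A linear time implementation of
SPQR-trees. In \emph{GD 2000}, LNCS 1984, pages 77--90, 2001.

\bibitem{Sch} W.~Schnyder. Embedding planar graphs on the grid. In
\emph{SODA 1990}, pages 138--148.

\bibitem{Tam} R.~Tamassia. On embedding a graph in the grid with the minimum
number of bends. \emph{SIAM J. Comput.}, 16(3):421--444, 1987.

\end{thebibliography}
\end{document}
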